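\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Strict independent set permutations and the growth rate of matching permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $i_k(G)$ count the independent sets of size $k$ in a graph $G$ with independence number $m$. Alavi, Malde, Schwenk and Erd\H{o}s showed that $i_1(G),\ldots,i_m(G)$ can come in any prescribed strict order, and asked how many vertices are needed to realize all orders. Ball, Galvin, Hyry and Weingartner showed that the answer is $m^m$ if ties may be broken at will, and lies between $m^m$ and $m^{m+2}$ if the inequalities must be strict. We solve the strict problem. For every $m\geq 3$ the answer is $m^m+P_m+m-2$, where $P_m$ is the least product of $m-1$ integers from $\{1,\ldots,m\}$ whose reciprocals sum to less than $1$. The answer for weak orders is the same. It equals
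$$
m^m+(m-1)^{m-1}+\tfrac12(m-1)^{m-2}+O(m^{m-3}).
$$

We also show that the matching sequences of graphs with matching number $n$ realize $2^{n/2+o(n)}$ permutations. The previous upper bound was $O(2^n/\sqrt n)$.
\end{abstract}

\section{Introduction}

A permutation $\pi$ of $[m]:=\{1,\ldots,m\}$ {\em sorts} a real sequence $a_1,\ldots,a_m$ if
$$
a_{\pi(1)}\leq a_{\pi(2)}\leq\cdots\leq a_{\pi(m)},
$$
and sorts it {\em strictly} if all of these inequalities are strict. Ties can be recorded by the {\em weak order} that the sequence induces. This is the ordered partition $(B_1,\ldots,B_\ell)$ of $[m]$ into the sets on which the sequence takes a common value, listed by increasing value.

For a finite simple graph $G$, let $i_k(G)$ be the number of independent sets of size $k$, and let $\alpha(G)$ be the largest size of an independent set. The {\em order} of $G$ is its number of vertices, $i_1(G)$. Alavi, Malde, Schwenk and Erd\H{o}s proved that the numbers $i_k(G)$ can be ranked in every possible way.

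\begin{thm} \cite{AMSE} \label{thm-AMSE}
Every permutation of $[m]$ strictly sorts $(i_k(G))_{k=1}^m$ for some graph $G$ with $\alpha(G)=m$.
\end{thm}

They asked how large the graphs must be \cite[Problem 1]{AMSE}. The question has three versions. Let $f(m)$ be the least $N$ such that every permutation of $[m]$ sorts $(i_k(G))_{k=1}^m$ for some $G$ with $\alpha(G)=m$ and order at most $N$. Define $f_{\rm s}(m)$ in the same way with strict sorting, as in Theorem \ref{thm-AMSE}, and define $f_{\rm w}(m)$ by asking that every weak order on $[m]$ be induced. Ball, Galvin, Hyry and Weingartner found the first of these numbers and bounded the other two.

\begin{thm} \cite{BGHW} \label{thm-BGHW}
For $m\geq 2$ we have $f(m)=m^m$ and
$$
m^m+m-2\leq f_{\rm s}(m)\leq f_{\rm w}(m)<m^{m+2}.
$$
\end{thm}

Their upper bound on $f(m)$ comes from a single graph with $i_1=\cdots=i_m$, so it depends entirely on ties. They suggest that Alavi et al., who expected their problem to be very hard, had the strict version in mind, and they leave that version open.

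\begin{prob} \cite[Problems 1.4, 4.2 and 4.3]{BGHW} \label{prob-main}
Find $f_{\rm s}(m)$ and $f_{\rm w}(m)$.
\end{prob}

We know of no later improvement to Theorem \ref{thm-BGHW}. Our main result solves Problem \ref{prob-main}. Call a tuple $(a_1,\ldots,a_{m-1})\in[m]^{m-1}$ {\em admissible} if $\sum_i 1/a_i<1$, and set
$$
P_m=\min\{a_1a_2\cdots a_{m-1}:(a_1,\ldots,a_{m-1})\mbox{ is admissible}\}.
$$

\begin{thm} \label{thm-main}
For every $m\geq 3$,
$$
f_{\rm s}(m)=f_{\rm w}(m)=m^m+P_m+m-2.
$$
More precisely, the following hold.

\noindent (Part 1) Each weak order on $[m]$ is induced by $(i_k(G))_{k=1}^m$ for some graph $G$ with $\alpha(G)=m$ and order at most $m^m+P_m+m-2$.

\noindent (Part 2) If $\alpha(G)=m$ and $i_m(G)>i_{m-1}(G)$, then $i_m(G)\geq m^m+P_m$.
\end{thm}

The two parts give the formula, since $f_{\rm s}(m)\leq f_{\rm w}(m)$ and since, by Part 2, a graph with
$$
i_{m-1}<i_m<i_{m-2}<i_{m-3}<\cdots<i_1
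$$
has $i_1\geq m^m+P_m+m-2$. For $m=1$ both functions equal $1$. For $m=2$ both equal $5$, by Mantel's theorem and the examples $2K_1$, $2K_2$ and $K_2\cup K_3$. The next values are as follows.
$$
\begin{array}{c|l|r|r}
m & \mbox{optimal tuple} & P_m & f_{\rm s}(m)=f_{\rm w}(m)\\ \hline
3 & (2,3) & 6 & 34\\
4 & (3,3,4) & 36 & 294\\
5 & (3,4,5,5) & 300 & 3428\\
6 & (4,5,5,6,6) & 3600 & 50260\\
7 & (5,5,6,7,7,7) & 51450 & 874998
\end{array}
$$
We do not have a closed form for $P_m$, but it can be located to within a factor $1+O(m^{-2})$.

\begin{prop} \label{prop-P}
For $m\geq 3$, with $R_m=\sqrt{m^m(m-2)^{m-2}}$, we have
$$
R_m<P_m\leq\left(1+\frac{1}{m(m-2)}\right)R_m.
$$
Consequently $f_{\rm s}(m)=m^m+(m-1)^{m-1}+\frac12(m-1)^{m-2}+O(m^{m-3})$.
\end{prop}

Most of our work goes into Part 2. The bound $i_m(G)\geq m^m$ was deduced in \cite{BGHW} from an inequality of Fisher and Ryan \cite{FR}, and in an earlier version of that paper from theorems of Frankl, F\"uredi and Kalai \cite{FFK} and Frohmader \cite{Frohmader}. We use the latter two theorems, but applying them to $G$ itself does not give the sharp result for $m\geq 4$. We apply them instead to the pieces obtained by deleting vertices from a smallest counterexample, and this turns out to determine the graph completely.

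\medskip

There is a parallel question for matchings. Let $m_k(G)$ count the matchings of $G$ with $k$ edges, and let $\nu(G)$ be the largest size of a matching. A {\em matching permutation} of $[n]$ is one that sorts $(m_k(G))_{k=1}^n$ for some $G$ with $\nu(G)=n$. Let $M_n$ be the number of these. Matching sequences are unimodal \cite{HL,Schwenk}, and Alavi et al.\ deduced that $M_n\leq 2^{n-1}$. Ball et al.\ proved that
\begin{equation} \label{eq-old-matching}
2^{\lfloor (n-1)/2\rfloor}\leq M_n=O(2^n/\sqrt n),
\end{equation}
the lower bound coming from the ties $\binom nk=\binom n{n-k}$ in the matching sequence of $nK_2$. They asked for the growth rate of $M_n$ \cite[Problem 4.7]{BGHW}. We show that their lower bound has the correct exponential rate.

\begin{thm} \label{thm-matching}
We have $M_n\leq 2^{n/2+O(\sqrt n\log^{3/2}n)}$. In particular $M_n^{1/n}\to\sqrt2$.
\end{thm}

Section \ref{sec-ind} contains the proofs of Theorem \ref{thm-main} and Proposition \ref{prop-P}, and Section \ref{sec-match} the proof of Theorem \ref{thm-matching}. Section \ref{sec-q} lists what remains open. All logarithms are natural.

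\section{Independent set permutations} \label{sec-ind}

In this section we pass to complements and count cliques. Write $c_k(G)$ for the number of $k$-cliques of $G$, and set
$$
s_r(G)=c_r(G)-c_{r-1}(G).
$$
Write $G_v$ for the subgraph induced by the neighbors of a vertex $v$. If $G$ is $K_{r+1}$-free then $G_v$ is $K_r$-free, and
\begin{equation} \label{eq-delete}
s_r(G)=s_r(G-v)+s_{r-1}(G_v).
\end{equation}
A complete $r$-partite graph with parts of sizes $a_1,\ldots,a_r$ has
\begin{equation} \label{eq-multi}
c_r=\prod_i a_i\qquad\mbox{and}\qquad s_r=\Big(1-\sum_i \frac1{a_i}\Big)\prod_i a_i.
\end{equation}

We start with Part 2 of Theorem \ref{thm-main}, and first recall the results it relies on. The Tur\'an graph $T_r(N)$ has vertex set $[N]$, two vertices being adjacent when they differ modulo $r$. List the $r$-sets of positive integers whose elements are distinct modulo $r$ in colexicographic order, in which $A$ precedes $B$ if $\max(A\triangle B)\in B$. Let $\mathcal C_r(t)$ consist of the first $t$ of them. For a family $\mathcal F$ of $r$-sets, $\partial\mathcal F$ is the family of $(r-1)$-sets contained in a member of $\mathcal F$. Set
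$$
\sigma_r(t)=t-|\partial\mathcal C_r(t)|.
$$
A family of sets is {\em $r$-colorable} if its ground set can be colored with $r$ colors so that no member repeats a color.

\begin{thm} \label{thm-FFK}
(Frankl, F\"uredi and Kalai \cite{FFK}) An $r$-colorable family $\mathcal F$ of $t$ sets of size $r$ has $|\partial\mathcal F|\geq|\partial\mathcal C_r(t)|$.

\noindent (Frohmader \cite{Frohmader}) If $G$ is $K_{r+1}$-free, then some $r$-colorable simplicial complex has exactly $c_k(G)$ faces of size $k$ for every $k$.
\end{thm}

Together these show that every $K_{r+1}$-free graph $G$ satisfies
\begin{equation} \label{eq-FFK}
s_r(G)\leq\sigma_r(c_r(G)).
\end{equation}
For $r\geq 2$ let $h_r(t)=t-rt^{1-1/r}$. This function is convex on $[0,\infty)$, vanishes at $0$ and $r^r$, and is positive exactly when $t>r^r$.

\begin{lemma} \label{lem-sigma}
Let $N\geq r\geq2$, $t=c_r(T_r(N))$ and $t'=c_r(T_r(N+1))$, and let $\xi$ be an integer with $0\leq\xi\leq t'-t$. Then
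\begin{itemize}
\item[(a)] $\sigma_r(a)\leq h_r(a)$ for every integer $a\geq 0$;
\item[(b)] $\sigma_r(t)=s_r(T_r(N))$ and $\sigma_r(t+\xi)\leq\sigma_r(t)+\sigma_{r-1}(\xi)$;
\item[(c)] $\sigma_r(t+\xi)\leq\sigma_r(t)+\xi\,(\sigma_r(t')-\sigma_r(t))/(t'-t)$.
\end{itemize}
\end{lemma}

\begin{proof}
The family $\partial\mathcal C_r(a)$ is the disjoint union of $r$ projections of $\mathcal C_r(a)$, one for each omitted color. By the Loomis--Whitney inequality \cite{LW} their sizes have product at least $a^{r-1}$, and hence sum at least $ra^{1-1/r}$. This gives (a), which also appears in \cite{FFK}.

The family $\mathcal C_r(t+\xi)$ consists of all $r$-cliques of $T_r(N)$ and $\xi$ cliques of $T_r(N+1)$ through the vertex $N+1$. Removing that vertex from these $\xi$ cliques leaves an $(r-1)$-colorable family $\mathcal F$, and
$$
\sigma_r(t+\xi)=s_r(T_r(N))+\xi-|\partial\mathcal F|.
$$
Now (b) follows from Theorem \ref{thm-FFK}. Let the neighborhood of $N+1$ have parts of sizes $a_1,\ldots,a_{r-1}$. The projection of $\mathcal F$ omitting the $i$th part has at least $\xi/a_i$ members. So $|\partial\mathcal F|\geq\xi\sum_i1/a_i$, with equality when $\xi=t'-t$. This gives (c).
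\end{proof}

Part 2 for $m=3$ is now immediate. If $G$ is $K_4$-free and $s_3(G)\geq1$, then $c_3(G)=27+\xi$ with $\xi>0$. If $\xi\leq5$ then $s_3(G)\leq h_2(\xi)<1$, so $\xi\geq 6=P_3$.

\medskip

For the rest of the proof of Part 2 we fix $m\geq4$ and write
$$
n=m-1,\quad P=P_m,\quad \sigma=\sigma_n,\quad U=m^{m-1},\quad V=m^{m-2},\quad W=m^{m-3}.
$$
For $0\leq j\leq n$ let $t_j=m^jn^{n-j}=c_n(T_n(n^2+j))$. By (\ref{eq-multi}), $\sigma(t_j)=jt_j/(mn)$. With $\kappa=(1-1/m)^{m-3}$ we have in particular
$$
\begin{array}{c|cccc}
j&0&1&n-1&n\\ \hline
t_j&n^n&\kappa nV&U-V&U\\
\sigma(t_j)&0&\kappa W&V-2W&V
\end{array}
$$
and $t_2-t_1=\kappa V$. The tuple $(m,n,\ldots,n)$ is admissible, so $P\leq t_1$. The number $\kappa$ decreases with $m$, from the values $3/4$, $16/25$, $125/216$ at $m=4,5,6$ to the limit $1/e$. Hence
\begin{equation} \label{eq-kappa}
\kappa>1/3\qquad\mbox{and}\qquad \kappa W\leq 1+0.6W.
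\end{equation}

Let $\ell$ be the piecewise linear function on $[0,U]$ that is zero on $[0,t_0]$ and interpolates $\sigma$ at $t_0,\ldots,t_n$. Its slope on $[t_j,t_{j+1}]$ is $(m+j)/(mn)$, so it is convex and non-decreasing. By Lemma \ref{lem-sigma}(a) and (c), $\sigma\leq\ell$.

On two of these intervals we need a better bound. Let $\varphi(\theta)=\theta(2+\log\theta)$, with $\varphi(0)=0$. This function is convex and is positive on $[1/3,1]$, with $\varphi(1/3)<0.301$ and $\varphi(2/3)<1.064$. From $\theta^{-1/(m-2)}\geq1-(\log\theta)/(m-2)$ we get $h_{n-1}(\theta V)\leq\varphi(\theta)W$. Lemma \ref{lem-sigma} therefore gives, for non-negative integers $a$ and $b$,
\begin{align}
\sigma(a)&\leq(\kappa+\varphi(\theta))W &&\mbox{if $a\leq t_1+\theta V$ and $1/3\leq\theta\leq\kappa$}, \label{eq-low}\\
\sigma(b)&\leq V+(\varphi(1-\theta)-2)W &&\mbox{if $b=U-\theta V$ and $0\leq\theta\leq1$}, \label{eq-high}\\
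\sigma(b)&<V-0.93W &&\mbox{if $b\leq U-V/3$}. \label{eq-gap}
\end{align}
In (\ref{eq-low}) and (\ref{eq-gap}) we have used $\sigma\leq\ell$ when $a\leq t_1$ or $b\leq U-V$, and the convexity of $\varphi$ otherwise.

The next lemma is the numerical core of the argument.

\begin{lemma} \label{lem-two}
If $a,b$ are integers in $[0,U-V/3]$ with $a+b<U+P$, then $\sigma(a)+\sigma(b)\leq V$.
\end{lemma}

\begin{proof}
We may assume $a\leq b$. First let $m=4$. Then $V=16$, $(t_1,t_2,t_3)=(36,48,64)$, $\sigma(36)=3$ and $\sigma(48)=8$, while $b\leq58$ and $a+b\leq99$. If $b\leq52$ then $\sigma(a),\sigma(b)\leq8$, because $h_2\leq 0$ on $[0,4]$. Otherwise $b=48+\xi$ with $5\leq\xi\leq10$, and $a\leq36+(15-\xi)$, so
$$
\sigma(a)+\sigma(b)\leq11+h_2(15-\xi)+h_2(\xi)\leq11+h_2(5)+h_2(10)<16.
$$

Now let $m\geq5$, so that $\kappa<2/3$. We claim that
\begin{equation} \label{eq-PV}
\ell(P+V)\leq2W.
\end{equation}
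For $m=5,6,7$ the tuples in the introduction give $P+V\leq425$, $4896$, $68257$. Each of these numbers lies in $[t_2,t_3]$, and the values of $\ell$ there are $48.75$, $405.6$, $4042.5$, whereas $2W=50$, $432$, $4802$. For $m\geq8$, each of $[t_1,t_2]$, $[t_2,t_3]$, $[t_3,t_4]$ has length at least $\kappa V>V/3$. The average slope of $\ell$ on $[t_1,t_1+V]$ is thus at most $(m+2)/(mn)$, and
$$
\ell(P+V)\leq\ell(t_1+V)\leq(\kappa+1+3/n)W\leq\left((7/8)^5+10/7\right)W<2W.
$$
This proves (\ref{eq-PV}). Write $b=U-\theta V$, where $\theta\geq1/3$. As $\sigma$ takes integer values, it is enough to show that $\sigma(a)+\sigma(b)<V+1$.

\medskip

\noindent {\bf Case 1}, $\theta\leq\kappa$: By convexity $\varphi(\theta)+\varphi(1-\theta)\leq\varphi(1/3)+\varphi(2/3)<1.4$, so (\ref{eq-kappa}) gives
\begin{equation} \label{eq-case1}
(\kappa+\varphi(\theta)+\varphi(1-\theta)-2)W<1.
\end{equation}
Since $a<P+\theta V\leq t_1+\theta V$, we finish by adding (\ref{eq-low}) and (\ref{eq-high}).

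\medskip

\noindent {\bf Case 2}, $\kappa\leq\theta\leq1$: By (\ref{eq-high}), $\sigma(a)+\sigma(b)\leq V+E(\theta)$, where
$$
E(\theta)=\ell(P+\theta V)+(\varphi(1-\theta)-2)W.
$$
By (\ref{eq-PV}), $E(1)\leq0$. By (\ref{eq-low}), $\ell(P+\kappa V)\leq\ell(t_2)=\sigma(t_2)\leq(\kappa+\varphi(\kappa))W$, so $E(\kappa)<1$ by (\ref{eq-case1}). As $E$ is convex, $E(\theta)<1$.

\medskip

\noindent {\bf Case 3}, $\theta\geq1$: Here $a\leq b\leq U-V$ and $a+b\leq(P+V)+(U-V)$. As $\ell$ is convex and non-decreasing,
$$
\ell(a)+\ell(b)\leq\ell(P+V)+\ell(U-V)\leq 2W+(V-2W)=V,
$$
which completes the proof.
\end{proof}

We need one more instance of Lemma \ref{lem-sigma}(b). The graph $T_m(m^2-1)$ has $c_m=m^m-U$ and $s_m=-V$, so
\begin{equation} \label{eq-below}
\sigma_m(m^m-U+b)\leq\sigma(b)-V\qquad\mbox{for }0\leq b\leq U.
\end{equation}

\begin{proof} (Theorem \ref{thm-main}, Part 2, for $m\geq4$)
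Suppose that some $K_{m+1}$-free graph $G$ has $s_m(G)\geq1$ and $c_m(G)<m^m+P$, and take one of least order. By (\ref{eq-FFK}) and Lemma \ref{lem-sigma}(a),
$$
c_m(G)=m^m+x\quad\mbox{with}\quad 0<x<P\leq t_1.
$$
Write $d_G(u)=c_n(G_u)$ for the number of $m$-cliques of $G$ through $u$. Every proper induced subgraph of $G$ has $s_m\leq0$. So by (\ref{eq-delete}) and (\ref{eq-FFK}) every vertex $u$ satisfies
\begin{equation} \label{eq-minimal}
\sigma(d_G(u))\geq s_n(G_u)\geq1,\qquad\mbox{and hence}\qquad d_G(u)>n^n.
\end{equation}

Since $c_m(G)>c_{m-1}(G)$, some $(m-1)$-clique has at least $m+1$ common neighbors. These are pairwise non-adjacent, so one of them, say $v$, has $d:=d_G(v)\leq c_m(G)/(m+1)$. Now
\begin{equation} \label{eq-m+1}
(m+1)(U-V/3)=m^m+(2m-1)V/3.
\end{equation}
Also $t_1=\kappa nV\leq(2m-1)V/3$, directly for $m=4$ and because $\kappa<2/3$ for $m\geq5$. Hence $d\leq U-V/3$. Put
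$$
H=G-v,\qquad y=d-x,\qquad \beta=-s_m(H),
$$
so that $c_m(H)=m^m-y$ and, by (\ref{eq-delete}), $\beta\leq\sigma(d)-1$. We will show that $H$ is isomorphic to $T_m(m^2)$.

\medskip

\noindent {\bf Step 1}: {\em We have $|y|<V/3$, $\beta\leq0.91W$ and $m\beta-2y\leq V$.}

If $y\geq V/3$, then Lemma \ref{lem-two} applies to $d$ and $U-y$, whose sum is $U+x$. With (\ref{eq-delete}) and (\ref{eq-below}) it gives
$$
s_m(G)\leq\sigma(U-y)-V+\sigma(d)\leq0,
$$
a contradiction. So $y<V/3$ and $d<t_1+V/3$. By (\ref{eq-low}) and (\ref{eq-kappa}),
$$
\beta\leq(\kappa+\varphi(1/3))W-1\leq0.91W.
$$
This completes Step 1 if $y\geq0$.

If $y<0$ then $d<t_1$, so $d=n^n+\xi$ with $0<\xi<n^{n-1}$, and $-y<t_1-d=n^{n-1}-\xi$. Since $1\leq\sigma(d)\leq h_{n-1}(\xi)$, we have $\xi>(n-1)^{n-1}$. Next,
$$
n^{n-1}-(n-1)^{n-1}<V/3.
$$
Indeed, for $m=4$ this reads $5<16/3$, and for $m\geq5$ the left side is at most $(1-1/e)n^{n-1}\leq(1-1/e)(4/5)^3V$. So $-y<V/3$. Finally,
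$$
m\beta-2y\leq mh_{n-1}(\xi)+2(n^{n-1}-\xi).
$$
The right side is convex in $\xi$, is less than $2V/3$ at $\xi=(n-1)^{n-1}$, and equals $\kappa V$ at $\xi=n^{n-1}$. It is therefore at most $V$.

\medskip

\noindent {\bf Step 2}: {\em Every vertex $u$ of $H$ has $d_H(u)>U-V/3$.}

Let $a=d_H(u)$. Each of the $d_G(u)-a$ cliques of size $m$ through both $u$ and $v$ yields a different $(m-2)$-clique of $H_u$. Since $s_m(H-u)\leq0$, we get
$$
-\beta\leq s_n(H_u)\leq a-(d_G(u)-a)<2a-n^n.
$$
We have $\beta\leq V/4$. Also $n^n=m(1-1/m)^{m-1}V\geq27V/16$, with equality for $m=4$ and because $m/e>27/16$ for $m\geq5$. It follows that $a>2V/3$.

Suppose that $a\leq U-V/3$, and put $b=U-y-a$, so that $c_m(H-u)=m^m-U+b$. As $|y|<V/3$, we have $0<b<U-V/3$. By (\ref{eq-delete}), (\ref{eq-below}) and Step 1,
\begin{equation} \label{eq-ab}
\sigma(a)+\sigma(b)\geq V-\beta\geq V-0.91W.
\end{equation}
By (\ref{eq-gap}) each term on the left is less than $V-0.93W$. So both terms are positive, which forces $a,b>n^n$. Since $a+b-n^n=U-y-n^n<U-V$, convexity gives
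$$
\sigma(a)+\sigma(b)\leq\ell(a)+\ell(b)\leq\ell(n^n)+\ell(a+b-n^n)\leq\ell(U-V)=V-2W.
$$
This contradicts (\ref{eq-ab}).

\medskip

\noindent {\bf Step 3}: {\em $H$ is complete multipartite, with parts of size at most $m$.}

We have $c_m(H)<m^m+V/3$, so by Step 2 and (\ref{eq-m+1}) no $m+1$ vertices of $H$ are pairwise non-adjacent. For an $(m-1)$-clique $R$ of $H$, let $\deg R$ be the number of $m$-cliques of $H$ containing it. Then
\begin{equation} \label{eq-deg}
\deg R\leq m\qquad\mbox{and}\qquad\sum_R(m-\deg R)=mc_{m-1}(H)-mc_m(H)=m\beta.
\end{equation}

As in Zykov's proof of Tur\'an's theorem \cite{Zykov}, it remains to show that non-adjacency is transitive. Suppose that $p$ and $q$ are adjacent in $H$, and that a third vertex $u$ is adjacent to neither. Let $\mathcal R_p$ and $\mathcal R_q$ be the families of $(m-1)$-cliques of $H_p$ and $H_q$. They are disjoint, since $H$ is $K_{m+1}$-free. We count the pairs $(R,F)$ in which $R\in\mathcal R_p\cup\mathcal R_q$ and $F$ is an $m$-clique of $H$ containing $R$.

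By (\ref{eq-deg}) there are at least $m(d_H(p)+d_H(q))-m\beta$ pairs. On the other hand, an $m$-clique $F$ contains at most one member of $\mathcal R_p$, as otherwise $p$ would be adjacent to all of $F$. The same holds for $\mathcal R_q$. If $u\in F$, then the only possible $R$ is $F\setminus\{u\}$. So there are at most $2c_m(H)-d_H(u)$ pairs. Using Steps 1 and 2 we conclude that
$$
(2m+1)(U-V/3)<2c_m(H)+m\beta=2mU-2y+m\beta\leq2mU+V.
$$
Since $U=mV$, this simplifies to $m<4$, a contradiction.

\medskip

We can now finish. The graph $H$ is $K_{m+1}$-free and has $c_m(H)>m^m-U$, so by Step 3 it has exactly $m$ parts, all of size $m$. Thus $y=0$ and $x=d$. The graph $G_v$ is an induced subgraph of $H$ with clique number $m-1$, so it is complete $(m-1)$-partite with part sizes $a_1,\ldots,a_{m-1}\leq m$. By (\ref{eq-multi}) and (\ref{eq-minimal}) this tuple is admissible. Hence $x=d=\prod_ia_i\geq P$, which contradicts $x<P$.
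\end{proof}

\medskip

We turn to Part 1, and now allow any $m\geq3$. Let $T=T_m(m^2)$, with parts $A_1,\ldots,A_m$. To {\em attach a vertex of type} $(b_1,\ldots,b_{k-1})$, where $1\leq k\leq m$ and each $b_i\in[m]$, is to add a new vertex adjacent to $b_i$ vertices of $A_i$ for each $i<k$, and to nothing else. This adds $X\prod_i(1+b_iX)$ to the polynomial $\sum_jc_jX^j$. So it raises $c_k$ by $\prod_ib_i$ and creates no larger clique.

Frohmader \cite{Frohmader2} used graphs of this shape to prescribe two clique numbers. We will prescribe all of them, working from the top down as in \cite{BGHW}.

\begin{lemma} \label{lem-fill}
Let $G_0$ be $T$, or $T$ with one vertex $v$ of some type $(a_1,\ldots,a_{m-1})$ attached. Let $z_1,\ldots,z_m$ be integers, any two differing by at most $m-1$, with $z_m=c_m(G_0)$ and $z_{m-1}\geq c_{m-1}(G_0)$. Then some graph with clique number $m$ has $c_k=z_k$ for all $k\in[m]$.
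\end{lemma}

\begin{proof}
Starting from $G_0$ we carry out stages $k=m-1,\ldots,1$. At stage $k$, provided that the current graph has $c_k\leq z_k$, write
$$
z_k-c_k=qm^{k-1}+\sum_{i=0}^{k-2}r_im^i\qquad\mbox{with integers } q\geq 0,\ 0\leq r_i<m.
$$
Attach $q$ {\em full} vertices, whose type has $k-1$ entries, all equal to $m$. For each $i$ with $r_i>0$, attach one {\em partial} vertex, whose type has $i$ entries $m$, one entry $r_i$, and $k-2-i$ entries $1$. Now $c_k=z_k$, and later stages do not change this.

Stage $m-1$ can be carried out by hypothesis. It remains to check that $c_{k-1}\leq z_{k-1}$ at the end of stage $k$, for $2\leq k\leq m-1$. A clique contains at most one attached vertex, so the $(k-1)$-cliques fall into three groups.

First consider those that lie in $T$ or contain a full vertex. In $T$ the ratio of the number of $(k-1)$-cliques to the number of $k$-cliques is $k/(m(m-k+1))$. For cliques through a full vertex of stage $j\geq k$ it is $(k-1)/(m(j-k+1))$. Both ratios are at most $1-2/m$, so this group has at most $(1-2/m)z_k$ members.

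Second, at most $\binom{m-1}{m-k+1}m^{k-2}\leq m^{m-1}/2$ of them contain $v$, since $m-k+1\geq2$.

Third, the number of cliques of all sizes that contain a partial vertex is at most
$$
\sum_{j=2}^{m-1}\sum_{i=0}^{j-2}m(m+1)^i2^{j-2-i}\leq\frac m{m-1}\sum_{j=2}^{m-1}(m+1)^{j-1}\leq\frac{(m+1)^{m-1}}{m-1}\leq m^{m-1}.
$$
The last inequality reads $8\leq9$ for $m=3$, and follows from $e<m-1$ for $m\geq4$.

Since $z_k\geq m^m-m$ and $m^{m-1}\geq2m+2$, adding the three bounds gives
$$
c_{k-1}\leq z_k-\frac{2z_k}{m}+\frac32m^{m-1}\leq z_k-\frac12m^{m-1}+2\leq z_k-(m-1)\leq z_{k-1},
$$
as required.
\end{proof}

\begin{proof} (Theorem \ref{thm-main}, Part 1)
Given a weak order, let $\rho(k)$ be the index of the block containing $k$. We apply Lemma \ref{lem-fill} with
$$
z_k=c_m(G_0)+\rho(k)-\rho(m),
$$
and take the complement of the resulting graph, which has order $z_1$.

If $\rho(m-1)\geq\rho(m)$, take $G_0=T$. The lemma applies since $c_{m-1}(T)=c_m(T)=m^m$, and $z_1\leq m^m+m-1$.

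If $\rho(m-1)<\rho(m)$, let $G_0$ be $T$ with a vertex attached whose type is an admissible tuple $(a_1,\ldots,a_{m-1})$ with product $P_m$. As $\rho(m)\geq2$, we have $z_1\leq m^m+P_m+m-2$. The lemma applies as long as the positive integer
$$
s_m(G_0)=\prod_ia_i-\sum_i\prod_{j\neq i}a_j
$$
is at least $\rho(m)-\rho(m-1)$. An admissible tuple has an entry equal to $m$. If it has two, then $m$ divides $s_m(G_0)$ and we are done. If it has only one, then all other entries equal $m-1$, because $1/m+1/(m-2)>2/(m-1)$. In that case $s_m(G_0)=(m-1)^{m-3}$, which is at least $m-1$ when $m\geq4$.

This leaves only $m=3$ with $\rho(2)<\rho(1)<\rho(3)$. Here we attach to $T$ a vertex of type $(3,3)$ and add $24$ isolated vertices. The result has $(c_1,c_2,c_3)=(34,33,36)$, and $34=3^3+P_3+1$.
\end{proof}

\begin{proof} (Proposition \ref{prop-P})
Put $n=m-1$, so that $R_m=mn^{n-1}(1-n^{-2})^{(n-1)/2}$. Let $j=\lfloor n/2\rfloor-1$, and take the tuple with $j+1$ entries $n+1$, $j$ entries $n-1$, and $n-2j-1$ entries $n$. Its reciprocals sum to $1-(n-1-2j)/(n(n^2-1))<1$. Its product is $mn^{n-1}(1-n^{-2})^j\leq R_m\,n^2/(n^2-1)$, which gives the upper bound.

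For the lower bound let
$$
\gamma=\frac{n(n^2-1)}2\log\frac{n^2}{n^2-1}\in(0,n/2)\qquad\mbox{and}\qquad\psi(a)=\log a+\frac\gamma a.
$$
By the choice of $\gamma$, the function $\psi$ agrees at $n-1$, $n$ and $n+1$ with an affine function $\lambda+\mu a$, where
$$
2\mu=\log\frac{n+1}{n-1}-\frac{2\gamma}{n^2-1}>\frac2n-\frac n{n^2-1}>0.
$$
The difference $\psi(a)-\lambda-\mu a$ has at most two critical points, so it has no other positive zero. It tends to $+\infty$ as $a\to0^+$, and is therefore non-negative at every $a\in[m]$. An admissible tuple has $\sum_ia_i\geq n^2+1$ by the Cauchy--Schwarz inequality, so
\begin{align*}
\sum_i\log a_i&>n\lambda+\mu\sum_ia_i-\gamma\geq n\lambda+\mu(n^2+1)-\gamma\\
&=\frac{n+1}2\psi(n+1)+\frac{n-1}2\psi(n-1)-\gamma=\log R_m.
\end{align*}
The expansion of $f_{\rm s}(m)$ follows from $R_m=n^n(1+1/(2n)+O(n^{-2}))$.
\end{proof}

\begin{remark}
For $m\geq4$ we have $\mu>1/(n^2-1)>\log(n^2/(n^2-1))$, so the proof shows that an optimal tuple has $\sum_ia_i=n^2+1$. The non-zero numbers $m-a_i$ then form a partition of $m-2$. This makes the table in the introduction easy to check by hand.
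\end{remark}

\section{Matching permutations} \label{sec-match}

A matching permutation records how the rising and falling parts of a matching sequence interleave. We will show that, on a logarithmic scale, the two parts can be cut into a small number of near-arithmetic progressions, and that two such progressions interleave in few ways. The first lemma limits how fast the sequence can fall.

\begin{lemma} \label{lem-fall}
If $\nu(G)=n$ and $0\leq k<n$, then $m_k(G)\leq(2n)^{n+1}m_{k+1}(G)$.
\end{lemma}

\begin{proof}
A matching $M$ with $k$ edges is not maximum, so it has an augmenting path $Q$. The matching $M'=M\triangle Q$ has $k+1$ edges, and $M$ is determined by $M'$ and $Q$. The edges of $M'$ on $Q$ cover all vertices of $Q$, so $Q$ is determined by a list of at most $n$ oriented edges of $M'$. There are at most $\sum_{j=1}^n(2n)^j\leq(2n)^{n+1}$ such lists.
\end{proof}

Given two finite, strictly increasing real sequences $x$ and $y$, list all their terms in non-decreasing order, breaking ties in any way. Write $X$ for each term of $x$ and $Y$ for each term of $y$. We call the resulting word a {\em merge} of $x$ and $y$. A {\em gap} of a sequence is a difference of consecutive terms. For a positive integer $K$ put $\varepsilon=1/(200K)$, and call a sequence {\em $K$-regular} if its gaps all lie in $[g,(1+\varepsilon)g]$ for some $g>0$.

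The next lemma is an approximate form of the familiar fact that straight lines have only polynomially many cutting sequences of a given length. The factor $2^{L/2}$ accounts for near-ties.

\begin{lemma} \label{lem-merge}
There is an absolute constant $C$ such that, for $1\leq L\leq K$, at most $CK^32^{L/2}$ words of length $L$ are merges of two $K$-regular sequences.
\end{lemma}

\begin{proof}
Apart from two words, we may assume that both sequences $x_0,x_1,\ldots$ and $y_0,y_1,\ldots$ are non-empty. By symmetry (which costs a factor $2$), scaling and translation, we may assume that $y_0=0$, that the gaps of $y$ lie in $[1,1+\varepsilon]$, and that those of $x$ lie in $[g,(1+\varepsilon)g]$ with $g\geq1$.

Suppose that $g\geq12$. Write the word as $X^awX^b$, where $w$ starts and ends with $Y$. Any two letters $X$ of $w$ have at least five letters $Y$ between them, so six consecutive letters of $w$ include at most one $X$. This leaves at most $(K+1)^27^{\lceil L/6\rceil}\leq8(K+1)^22^{L/2}$ words.

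Suppose now that $g<12$. If $|x_0|>13K$, the word is $X^aY^b$ or $Y^bX^a$, and there are $O(K)$ of these. Otherwise, round $x_0$ to the nearest multiple $\xi$ of $1/100$, and $g$ to the nearest multiple $\gamma$ of $1/(100K)$. There are $O(K^3)$ choices for $\xi$, $\gamma$ and the number of terms of $x$. Fix one. For all $i$ and $j$,
$$
|(x_i-y_j)-(\xi+i\gamma-j)|\leq\frac1{200}+\frac1{200}+13\varepsilon K<\frac14.
$$
So the relative position of $x_i$ and $y_j$ in the word is determined unless $|\xi+i\gamma-j|<1/4$. Since $\gamma\geq1$, each $i$ and each $j$ belongs to at most one such pair $(i,j)$. There are thus at most $L/2$ undetermined pairs, and at most $2^{L/2}$ words.
\end{proof}

\begin{proof} (Theorem \ref{thm-matching})
Let $n\geq2$, let $\nu(G)=n$, and let $\pi$ sort the numbers $m_k=m_k(G)$. Heilmann and Lieb \cite{HL} proved that $\sum_{k=0}^nm_kz^k$ has only real roots. Newton's inequalities then give $m_k^2\geq(1+1/k)m_{k-1}m_{k+1}$, and so
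\begin{equation} \label{eq-Newton}
2\log m_k-\log m_{k-1}-\log m_{k+1}\geq1/n\qquad\mbox{for }1\leq k\leq n-1.
\end{equation}
Let $t=\pi(n)$, and put
$$
x_i=\log(m_t/m_{t-i})\quad(1\leq i\leq t-1),\qquad y_j=\log(m_t/m_{t+j})\quad(1\leq j\leq n-t).
$$
All these terms are non-negative. By (\ref{eq-Newton}), the gaps of each sequence are increasing and at least $1/n$.

Read $\pi(n-1),\ldots,\pi(1)$, writing $X$ for each entry below $t$ and $Y$ for each entry above $t$. This word is a merge of $x$ and $y$, and it determines $\pi$. Delete its final run of letters $X$, if there is one, along with the corresponding terms of $x$. No information is lost, because the original length was $n-1$. By Lemma \ref{lem-fall} every remaining term is at most $\log(m_t/m_n)\leq n(n+1)\log(2n)$. So all remaining gaps lie between $1/n$ and $n(n+1)\log(2n)$.

Take $K=\lceil\sqrt{n/\log n}\,\rceil$, and define the {\em class} of a gap $g$ to be $\lfloor\log g/\log(1+\varepsilon)\rfloor$. Only $O(K\log n)$ classes are possible. Cut the word after each term whose two adjacent gaps, in its own sequence, have different classes. Since gaps increase, this makes $O(K\log n)$ cuts. With at most $n/K$ further cuts, all pieces have length at most $K$. Each piece is a merge of two $K$-regular sequences, and the number of pieces is at most some $B=O(\sqrt{n\log n})$.

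Choose the number of pieces, then their lengths, and then the pieces themselves. By Lemma \ref{lem-merge},
$$
M_n\leq\sum_{b=0}^B(CK^4)^b\,2^{n/2}=2^{n/2+O(\sqrt n\log^{3/2}n)}.
$$
The limit follows from this and the lower bound in (\ref{eq-old-matching}).
\end{proof}

\begin{remark}
Real-rootedness alone would not suffice. Call $\pi$ {\em unimodal} if, with $t=\pi(n)$, both $1,2,\ldots,t$ and $n,n-1,\ldots,t$ are subsequences of $\pi(1),\ldots,\pi(n)$. Given such a $\pi$, set $\pi(0)=0$ and $a_{\pi(j)}=\exp(3^{n+1}-3^{n+1-j})$ for $0\leq j\leq n$. For $1\leq k\leq n-1$, one of $k-1$ and $k+1$ comes before $k$ in $\pi(0),\ldots,\pi(n)$, so $a_k^2\geq e^3a_{k-1}a_{k+1}$. A polynomial with positive coefficients satisfying $a_k^2>4a_{k-1}a_{k+1}$ for all such $k$ has only real roots \cite{Kurtz}. Thus each of the $2^{n-1}$ unimodal permutations strictly sorts the non-constant coefficients of some $\prod_{i=1}^n(1+r_iz)$ with all $r_i>0$. This answers \cite[Question 4.6]{BGHW}.
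\end{remark}

\section{Questions and problems} \label{sec-q}

Theorem \ref{thm-main} concerns the worst weak order, but its proof also settles many individual ones. With $\rho(k)$ the index of the block containing $k$, the least order of a graph inducing a weak order with $\rho(m-1)<\rho(m)\leq\rho(1)$ is exactly
$$
m^m+P_m+\rho(1)-\rho(m).
$$
For $m\geq3$ this covers one sixth of all strict orders. The general case, a variant of \cite[Problem 4.1]{BGHW}, is open.

\begin{prob}
For each weak order on $[m]$, find the least order of a graph with independence number $m$ that induces it.
\end{prob}

The number $P_m$ is defined by an integer program that no longer involves graphs.

\begin{question}
Is there a simple rule that produces an optimal admissible tuple for every $m$?
\end{question}

For matchings, the characterization asked for in \cite[Problem 2]{AMSE} remains open, and so does the subexponential factor in Theorem \ref{thm-matching}.

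\begin{question}
Is $M_n/2^{n/2}$ bounded by a polynomial in $n$?
\end{question}

\end{document}
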